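\documentclass[11pt,a4paper,abstract=on]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\mfr}{\mathfrak{m}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\Id}{Id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
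\newtheorem{rem}[thm]{Remark}

\title{Random Function Iterations with Discontinuous Mappings:\\
Geometric Convergence for Almost Every Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Projections onto nonconvex sets, thresholding operators, subgradient steps
and rounded function evaluations are discontinuous. A random function
iteration built from such mappings need not be Feller and may have no
invariant measure. We prove that such failures are exceptional. Suppose that
the mappings have finitely many Lipschitz branches, that the branches
contract on average, and that the switching surfaces depend transversally on
a parameter. Then, for almost every parameter, there are finitely many
ergodic invariant measures, and from every initial distribution the Markov
chain converges geometrically in the Wasserstein metric, up to a period. The
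noise takes finitely many values and the state space is any bounded Polish
metric space. No error bound or metric subregularity is assumed.
Applications include stochastic hard thresholding, splitting methods for
min-convex functions, stochastic gradient descent for ReLU networks,
arbitrary Lipschitz mappings evaluated in finite precision, and cyclic or
reshuffled projections for inconsistent real phase retrieval. In the
deterministic case we find that almost every piecewise contraction in such a
family is asymptotically periodic, in any dimension.
\end{abstract}

{\small\noindent\textbf{2020 Mathematics Subject Classification:}
Primary 60J05, 37H12, 65K05. Secondary 47H09, 49J53, 90C26.}

\section{Introduction}

A random function iteration (RFI) produces $X_{k+1}$ by applying a randomly
chosen mapping $T_{\xi_k}$ to $X_k$. Hermer, Luke and Sturm \cite{HLS20}
proposed to judge such an algorithm by the distributions of its iterates.
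When the mappings have no common fixed point, the object to be found is an
invariant measure of the Markov operator. They ask whether one exists,
whether the chain converges to one, and how fast. Assuming existence, they
prove convergence for averaged mappings of $\R^n$. For continuous, possibly
expansive mappings they obtain rates from a metric subregularity hypothesis
on the space of measures; see also \cite{HLS22a,HLS22b}.

The application behind \cite{HLS20} is phase retrieval, where one projects
onto nonconvex sets. The simplest instance is the system
\begin{equation}\label{eq:pr}
 |\ip{a_j}{x}|=b_j,\qquad j=1,\dots,m,\qquad x\in\R^n,\quad m>n,
\end{equation}
which typically has no solution once the $b_j$ carry measurement errors.
Each equation defines a pair of parallel hyperplanes. The projector onto
this pair is nonexpansive on either side of $\{\ip{a_j}{x}=0\}$ and jumps
across it. The same structure appears whenever an algorithm makes a discrete
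decision, such as choosing a support, an activation pattern or a rounding
direction. Local analyses \cite{DT,LTT,TV} work near a fixed point, where
the decisions can be controlled. In an inconsistent stochastic problem the
iterates do not settle, and they may keep coming arbitrarily close to the
jumps.

Some restriction is unavoidable. On $[0,1]$ let
\begin{equation}\label{eq:bad}
 T^\theta x=x/2\quad\text{if }x>\theta,\qquad
 T^\theta x=1\quad\text{if }x\le\theta .
\end{equation}
Both branches are contractions, yet $T^0$ has no invariant probability
measure. For $0<\theta<1$ all orbits fall onto a cycle, whose length tends
to infinity as $\theta\to0$. For contracted rotations of the circle there
are uncountably many parameters with aperiodic dynamics \cite{LN}. The most
one can expect in general is therefore convergence up to a period, for
almost every value of a parameter.

Our main result, Theorem \ref{t:main}, proves this with a geometric rate. It
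extends the classical theorem on mappings that contract on average \cite{DF}
to discontinuous and set-valued mappings, and it answers all three questions
of \cite{HLS20} for these mappings, globally. The parameter is usually
already present in the problem: it may be a regularization weight, the step
size, or the data.

The other global results known to us rest on hypotheses that fail here.
Small-set arguments for nonconvex stochastic gradient descent need a
nonsingular noise component \cite{YBVE}. Results that allow finitely many
mappings treat continuous separable problems \cite{SZ}, Lipschitz mappings
with negative Lyapunov exponents \cite{BM}, or diffeomorphisms that preserve
or nearly preserve volume \cite{DD,BZ}.

The closest earlier work concerns a single deterministic piecewise
contraction. Asymptotic periodicity for almost every parameter was proved
for planar affine families by Bruin and Deane \cite{BD}, and on the interval
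by Nogueira, Pires and Rosales \cite{NPR}. Gaiv\~ao and Pires \cite{GP} give
criteria for locally bi-Lipschitz branches in higher dimensions and apply
them to affine families. Jain and Liverani \cite{JL} study topological
genericity. From this literature we take the strategy of counting
itineraries and excluding parameters by a Borel--Cantelli argument. That
strategy needs a bound on the growth of the number of itineraries, which is
ordinarily derived from the order of the line or the geometry of the
partition. Our main observation is that no such input is needed.
Transversality forces the growth rate to drop by a fixed amount at almost
every parameter near any given one, so the rate vanishes almost everywhere
(Lemma \ref{l:drop}). This argument is insensitive to dimension, smoothness,
injectivity and randomness. We then obtain a spectral gap from a norm that
measures averaged oscillation, in the spirit of Keller \cite{Kel}.

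Section \ref{s:setting} sets up the problem and ends with the main results.
Section \ref{s:proofs} contains the proofs, and Section \ref{s:ex} treats
the algorithms. Two elementary estimates are collected in the appendix.

\section{Piecewise RFI and the Stochastic Fixed Point Problem}\label{s:setting}

Throughout, $(G,d)$ is a complete separable metric space of finite diameter
$D$, with a base point $o$. The set of its Borel probability measures is
$\mathscr P(G)$. The index set $I$ is finite, and $\xi,\xi_0,\xi_1,\dots$
are i.i.d.\ in $I$ with $\Prob(\xi=i)>0$ for all $i$. The parameter $\theta$
ranges over a separable metric space $\Theta$ with a finite Borel measure
$\mfr$. The letters $C,c$ denote positive constants that may change from
line to line.

\subsection{Piecewise RFI as a Markov chain}

Let $Q$ be a finite set and $S:=\{-1,1\}^Q$. We are given \emph{branches}
$T^\theta_{i,s}:G\to G$ and \emph{switching functions}
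$\varphi^\theta_{i,q}:G\to\R$, for $i\in I$, $s\in S$ and $q\in Q$. A sign
vector $s$ is \emph{admissible for $i$ at $x$} if
$s_q\varphi^\theta_{i,q}(x)\ge0$ for all $q$. We study the iteration
\begin{equation}\label{eq:rfi}
 X_{k+1}\in T^\theta_{\xi_k}X_k,\qquad
 T_i^\theta x:=\{T^\theta_{i,s}x \mid s\text{ is admissible for $i$ at }x\}.
\end{equation}
Different sign vectors may carry the same branch. The mappings $T_i^\theta$
are single-valued outside the \emph{switching set}
\[
 Z^\theta:=\{x\in G\mid \varphi^\theta_{i,q}(x)=0\text{ for some }i,q\}.
\]

A \emph{selection} is a family of Borel mappings $\tau_i:G\to G$ with
$\tau_ix\in T_i^\theta x$. If $X_0\sim\mu$ is independent of $(\xi_k)$, then
$X_{k+1}=\tau_{\xi_k}X_k$ is a Markov chain with Markov operator
$\Pcal f(x):=\E f(\tau_\xi x)$, and $X_k\sim\mu\Pcal^k$. The stochastic
fixed point problem of \cite{HLS20} asks for an element of
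\[
 \inv\Pcal:=\{\pi\in\mathscr P(G)\mid\pi\Pcal=\pi\}.
\]

\subsection{Modes of convergence}

We use the Wasserstein metric
$W_1(\mu,\mu')=\sup\{|\mu f-\mu'f| \mid \Lip f\le1\}$, which is complete on
$\mathscr P(G)$ and metrizes convergence in distribution. We have
$W_2^2\le DW_1$, and $d_P^2\le W_1$ for the Prokhorov--L\'evy metric $d_P$.
A geometric bound in $W_1$ therefore gives R-linear convergence in both of
the metrics used in \cite{HLS20}.

\subsection{Regularity}

For a word $w=(i_1,\dots,i_k)\in I^k$ and an \emph{itinerary}
$\sigma=(s_1,\dots,s_k)\in S^k$, put
\[
 T^\theta_{w,\sigma}:=T^\theta_{i_k,s_k}\circ\dots\circ T^\theta_{i_1,s_1},
 \qquad
 \Lambda(w):=\sup_{\theta,\sigma}\Lip T^\theta_{w,\sigma}.
\]
The empty word gives the identity. We write $w_k:=(\xi_0,\dots,\xi_{k-1})$
for the random word of length $k$.

\begin{assumption}\label{a:main}\leavevmode
\begin{enumerate}[(a)]
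\item (Lipschitz pieces.) The branches and switching functions are jointly
continuous in $(\theta,x)$. Moreover, $\Lambda(i)<\infty$ for all $i$, and
all $\varphi^\theta_{i,q}$ are $\kappa$-Lipschitz for one constant $\kappa$.
\item (Contraction on average.) $\E\log\Lambda(w_{k_0})<0$ for some
$k_0\ge1$. The value $-\infty$ is allowed.
\item (Transversality.) There are $C,\alpha>0$ such that, for all
$w,\sigma,i,q$ and all $r>0$,
\[
 \mfr\{\theta \mid |\varphi^\theta_{i,q}(T^\theta_{w,\sigma}o)|\le r\}
 \le C\,(r+\Lambda(w))^\alpha .
\]
\end{enumerate}
\end{assumption}

Individual branches may be expansive, and nothing is assumed about the size
of the jumps. Conditions (b) and (c) refer only to compositions of branches,
so they can be checked without knowing which itineraries occur. Here are two
classes of families for which (c) holds.

\begin{definition}[threshold family]
In a \emph{threshold family}, $\theta$ ranges over $\R^\nu$, the branches do
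not depend on $\theta$, and
$\varphi^\theta_{i,q}(x)=\psi_{i,q}(x)-\ell_{i,q}(\theta)$. Here the branches
and the $\psi_{i,q}$ are Lipschitz, and each $\ell_{i,q}$ is affine and
nonconstant.
\end{definition}

\begin{definition}[analytic family]\label{d:an}
In an \emph{analytic family}, $\theta$ ranges over a connected open set
$\Omega\subset\R^\nu$. The branches
$T^\theta_{i,s}x=A_{i,s}(\theta)x+v_{i,s}(\theta)$ and the switching
functions are affine on $\R^n$, their coefficients are real analytic in
$\theta$, and $\|A_{i,s}(\theta)\|<1$. For
$\omega=((i_j,s_j))_{j\ge1}\in(I\times S)^{\mathbb N}$ put
\[
 z_\omega(\theta):=\lim_{k\to\infty}
 T^\theta_{i_1,s_1}\circ\dots\circ T^\theta_{i_k,s_k}(0).
\]
The family is \emph{nondegenerate} if none of the functions
$\theta\mapsto\varphi^\theta_{i,q}(z_\omega(\theta))$ vanishes identically
on $\Omega$.
\end{definition}

\subsection{Main Results}

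\begin{thm}[geometric convergence for almost every parameter]\label{t:main}
Let Assumption \ref{a:main} hold. For $\mfr$-almost every $\theta$, the
following statements hold for every selection.
\begin{enumerate}[(i)]
\item The set $\inv\Pcal$ is nonempty, does not depend on the selection, and
contains only finitely many ergodic measures. Every $\pi\in\inv\Pcal$
satisfies $\pi(Z^\theta)=0$.
\item There are an integer $p\ge1$ and constants $C>0$, $\gamma\in(0,1)$
such that, for every $\mu\in\mathscr P(G)$, some $\pi^\mu\in\inv\Pcal^p$
satisfies
\[
 W_1(\mu\Pcal^{pk},\pi^\mu)\le C\gamma^k\qquad\text{for all }k.
\]
The averages $\frac1p\sum_{j<p}\mu\Pcal^{k+j}$ converge geometrically to an
element of $\inv\Pcal$.
\item There is $a>0$ such that, almost surely, there are finitely many
sequences $(Y^j_k)_k$ and a time $k_*$ with the following property. Every
solution of \eqref{eq:rfi}, from any initial point, satisfies
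$d(X_k,Y_k^j)\le De^{-ak}$ for some $j$ and all $k\ge k_*$.
\item Suppose that, for some $i$, we have $\Lambda(i)<1$ and
$\sup_{x\in G}\sum_k d^2(\tau_i^kx,\tau_i^{k+1}x)<\infty$. Then {\rm(ii)}
holds with $p=1$.
\end{enumerate}
\end{thm}

The sum in (iv) is bounded for the usual descent methods.

\begin{cor}[threshold families]\label{c:thr}
For a threshold family satisfying Assumption \ref{a:main}(b), the
conclusions of Theorem \ref{t:main} hold for Lebesgue almost every
$\theta\in\R^\nu$. If $\nu=1$, they hold outside a set of Hausdorff
dimension zero.
\end{cor}

\begin{cor}[analytic families]\label{c:an}
For a nondegenerate analytic family and Lebesgue almost every
$\theta\in\Omega$, the conclusions of Theorem \ref{t:main} hold on every
closed ball $G$ about the origin with sufficiently large integer radius. In
particular they apply to every initial distribution with bounded support.
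\end{cor}

\begin{cor}[deterministic iterations]\label{c:det}
Let $I$ be a singleton in Theorem \ref{t:main}, Corollary \ref{c:thr} or
Corollary \ref{c:an}. Outside the respective exceptional set of parameters,
there are finitely many periodic orbits, none of them meets $Z^\theta$, and
every orbit converges geometrically to one of them.
\end{cor}

\section{Background Theory and Proofs}\label{s:proofs}

Let Assumption \ref{a:main} hold, and fix $a>0$ with
$\E\log\Lambda(w_{k_0})<-ak_0$. Since
$\Lambda(ww')\le\Lambda(w)\Lambda(w')$, Lemma \ref{l:ld} gives
\begin{equation}\label{eq:contr}
 \Prob\big(\Lambda(w_k)>e^{-ak}\big)\le Ce^{-ck}.
\end{equation}

\subsection{Itineraries}

The pair $(w,\sigma)$ is \emph{realized at $\theta$} if there are
$x_0,\dots,x_k\in G$ such that, for $1\le j\le k$, the vector $s_j$ is
admissible for $i_j$ at $x_{j-1}$ and $x_j=T^\theta_{i_j,s_j}x_{j-1}$. Let
$\Acal(w,\theta)$ be the set of those $\sigma$ for which $\theta$ lies in
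the closure of the set of parameters at which $(w,\sigma)$ is realized. For
$U\subset\Theta$ put
\[
 \Acal(w,U):=\bigcup_{\theta\in U}\Acal(w,\theta),\qquad
 N(w,U):=\#\Acal(w,U),
\]
and write $N(w,\theta):=N(w,\{\theta\})$. Then
$1\le N(w,\theta)\le(\#S)^k$ for $w\in I^k$.

For $w\in I^k$, call $\sigma\in\Acal(w,\theta)$ \emph{critical} if
\[
 \min_{i,q}|\varphi^\theta_{i,q}(T^\theta_{w,\sigma}o)|\le
 r_k:=(1+\kappa D)e^{-ak}.
\]
Let $M(w,\theta)$ be the number of critical itineraries. Both $N(w,\cdot)$
and $M(w,\cdot)$ are Borel functions, being finite sums of indicators of
closed sets.

\begin{lemma}[counting itineraries]\label{l:count}\leavevmode
\begin{enumerate}[(i)]
\item $N(ww',U)\le N(w,U)N(w',U)$.
\item For every $\theta_0$ and $k$ there is an open set $U\ni\theta_0$ such
that $N(w,U)=N(w,\theta_0)$ for all $w\in I^k$.
\item Let $w\in I^k$ satisfy $\Lambda(w)\le e^{-ak}$, let $i\in I$, and let
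$\sigma\in\Acal(w,\theta)$ be noncritical. There is $s\in S$ with
\[
 s_q\varphi^\theta_{i,q}>e^{-ak}\quad\text{on }T^\theta_{w,\sigma}(G)
 \quad\text{for all }q,
\]
and $\sigma s$ is the unique extension of $\sigma$ in $\Acal(wi,\theta)$.
Consequently, whenever $\Lambda(w)\le e^{-ak}$,
\begin{equation}\label{eq:rec}
 N(wi,\theta)\le N(w,\theta)+\#S\cdot M(w,\theta).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $(ww',\sigma\sigma')$ is realized at a parameter, then so are
$(w,\sigma)$ and $(w',\sigma')$. Hence
$\Acal(ww',\theta)\subset\Acal(w,\theta)\times\Acal(w',\theta)$.

(ii) Remove from $\Theta$ the finitely many closed sets
$\{\theta\mid\sigma\in\Acal(w,\theta)\}$ with $w\in I^k$ and
$\sigma\notin\Acal(w,\theta_0)$.

(iii) Let $s_q$ be the sign of
$\varphi^\theta_{i,q}(T^\theta_{w,\sigma}o)$. By continuity,
$s_q\varphi^{\theta'}_{i,q}(T^{\theta'}_{w,\sigma}o)>r_k$ for all $\theta'$
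near $\theta$. On $T^{\theta'}_{w,\sigma}(G)$ the function
$\varphi^{\theta'}_{i,q}$ varies by at most $\kappa De^{-ak}$, so
$s_q\varphi^{\theta'}_{i,q}>e^{-ak}$ there. Thus, for $\theta'$ near
$\theta$, the pair $(wi,\sigma s')$ is realized at $\theta'$ if and only if
$(w,\sigma)$ is realized at $\theta'$ and $s'=s$. This proves the claim
about extensions. A critical itinerary has at most $\#S$ extensions, which
gives \eqref{eq:rec}.
\end{proof}

\subsection{Vanishing of the entropy of itineraries}

Define the Borel function
\[
 h(\theta):=\inf_{k\ge1}\tfrac1k\,\E\log N(w_k,\theta)\in[0,\log\#S],
\]
and put $\delta:=\alpha a$. It matters below that $\delta$ does not depend
on $\theta_0$.

\begin{lemma}[entropy drop]\label{l:drop}
For every $\theta_0\in\Theta$ there are an open set $U\ni\theta_0$ and sets
$\Gcal_k\subset\{w\in I^k\mid\Lambda(w)\le e^{-ak}\}$ with
$\Prob(w_k\notin\Gcal_k)\le Ce^{-ck}$ such that, for $\mfr$-almost every
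$\theta\in U$,
\begin{equation}\label{eq:sum}
 \sum_k e^{(\delta/2-h(\theta_0))k}\,
 \E\big[M(w_k,\theta)\mathbf 1_{\{w_k\in\Gcal_k\}}\big]<\infty
\end{equation}
and
\begin{equation}\label{eq:drop}
 h(\theta)\le\max\{0,\,h(\theta_0)-\delta/2\}.
\end{equation}
\end{lemma}

\begin{proof}
Write $h_0:=h(\theta_0)$. Choose $k_1$ with
$\E\log N(w_{k_1},\theta_0)<(h_0+\delta/4)k_1$. Take $U$ from Lemma
\ref{l:count}(ii) for words of length $k_1$, and set
\[
 \Gcal_k:=\{w\in I^k\mid \Lambda(w)\le e^{-ak},\
 N(w,U)\le e^{(h_0+\delta/4)k}\}.
\]
Lemma \ref{l:ld} applies to $N(\cdot,U)$ by Lemma \ref{l:count}(i). Together
with \eqref{eq:contr} it gives $\Prob(w_k\notin\Gcal_k)\le Ce^{-ck}$.

Let $w\in\Gcal_k$. By transversality, each $\sigma\in\Acal(w,U)$ is critical
only on a set of parameters of measure at most
$C(r_k+e^{-ak})^\alpha\le Ce^{-\delta k}$. Therefore
\[
 \int_U M(w,\theta)\,\mfr(d\theta)\le C\,N(w,U)\,e^{-\delta k}
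 \le Ce^{(h_0-3\delta/4)k}.
\]
The integral over $U$ of the series \eqref{eq:sum} is thus at most
$C\sum_ke^{-\delta k/4}$. This proves \eqref{eq:sum} for almost every
$\theta\in U$.

Fix such a $\theta$. Almost surely, the series in \eqref{eq:sum} converges
with the expectation removed, and $w_k\in\Gcal_k$ for all large $k$ by the
Borel--Cantelli lemma. Hence, almost surely,
$M(w_k,\theta)\le e^{(h_0-\delta/2)k}$ for all large $k$. Summing
\eqref{eq:rec} gives
\[
 \limsup_{k\to\infty}\tfrac1k\log N(w_k,\theta)\le\max\{0,h_0-\delta/2\}
 \qquad\text{almost surely.}
\]
The variables $\frac1k\log N(w_k,\theta)$ are uniformly bounded, so the
reverse Fatou lemma yields \eqref{eq:drop}.
\end{proof}

Call $w\in I^k$ \emph{clean at $\theta$} if $\Lambda(w)\le e^{-ak}$ and
$M(w,\theta)=0$. Put
\[
 \varepsilon_k(\theta):=\Prob(w_k\text{ is not clean at }\theta).
\]

\begin{definition}[regular parameter]
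The parameter $\theta$ is \emph{regular} if
\begin{enumerate}[(R1)]
\item $\varepsilon_k(\theta)\le Ce^{-ck}$ for some $C,c>0$ and all $k$;
\item whenever $\Lambda(i)<1$ and $z$ is the fixed point of a branch
$T^\theta_{i,s}$, we have $T^\theta_{w,\sigma}z\notin Z^\theta$ for all
$w,\sigma$, including the empty word.
\end{enumerate}
\end{definition}

The fixed points in (R2) depend continuously on $\theta$. The regular
parameters therefore form a Borel set, and its definition does not involve
$\mfr$.

\begin{prop}[almost every parameter is regular]\label{p:reg}
For $\mfr$-almost every $\theta$, we have $h(\theta)=0$ and $\theta$ is
regular.
\end{prop}

\begin{proof}
Let $H$ be the essential supremum of $h$, and suppose that $H>0$. Then
\[
 F:=\{\theta\mid\max\{0,H-\delta/2\}<h(\theta)\le H\}
\]
has positive measure. By \eqref{eq:drop}, every $\theta_0\in F$ has a
neighborhood that meets $F$ in a null set. Since $\Theta$ is separable,
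countably many of these neighborhoods cover $F$, a contradiction. Hence
$h=0$ almost everywhere.

Now cover $\{h=0\}$ by countably many sets $U$ from Lemma \ref{l:drop}, each
belonging to a point $\theta_0$ with $h(\theta_0)=0$. For almost every
$\theta$ in such a set, \eqref{eq:sum} gives
\[
 \varepsilon_k(\theta)\le\Prob(w_k\notin\Gcal_k)
 +\E\big[M(w_k,\theta)\mathbf 1_{\{w_k\in\Gcal_k\}}\big]
 \le Ce^{-ck}+C_\theta e^{-\delta k/2}.
\]
This is (R1).

For (R2), fix $i,s,w,\sigma,i',q$ with $\rho:=\Lambda(i)<1$, and let
$z(\theta)$ be the fixed point of $T_{i,s}^\theta$. If
$\varphi^\theta_{i',q}(T^\theta_{w,\sigma}z(\theta))=0$, then
\[
 \big|\varphi^\theta_{i',q}\big(T^\theta_{w,\sigma}(T^\theta_{i,s})^ko\big)\big|
 \le\kappa D\Lambda(w)\rho^k\qquad\text{for all }k.
\]
Transversality for the word $i^kw$ shows that these parameters have measure
$O(\rho^{\alpha k})$ for every $k$, hence measure zero. There are only
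countably many choices of $i,s,w,\sigma,i',q$.
\end{proof}

\subsection{Spectral theory of the Markov operator}

Fix a regular $\theta$ and a selection, and drop $\theta$ from the notation.
Choose $b\in(0,a)$ with $\sum_ke^{bk}\varepsilon_k<\infty$. For a bounded
Borel function $f:G\to\mathbb C$, write
$\osc(f,B):=\sup_{x,y\in B}|f(x)-f(y)|$ and define
\[
 V_k(f):=\E\max_{\sigma\in\Acal(w_k)}\osc\big(f,T_{w_k,\sigma}(G)\big),
 \qquad
 \|f\|_\Bcal:=\|f\|_\infty+\sum_{k\ge0}e^{bk}V_k(f).
\]
Each $V_k$ is a seminorm that is continuous under uniform convergence, so
$\Bcal:=\{f\mid\|f\|_\Bcal<\infty\}$ is a Banach space. For Lipschitz $f$ we
have $V_k(f)\le D\Lip(f)(e^{-ak}+\varepsilon_k)$, and therefore
\begin{equation}\label{eq:lip}
 \|f\|_\Bcal\le\|f\|_\infty+C\Lip f .
\end{equation}

\begin{lemma}[Doeblin--Fortet inequality]\label{l:df}
There is a constant $C_1$ such that
$\|\Pcal^kf\|_\Bcal\le e^{-bk}\|f\|_\Bcal+C_1\|f\|_\infty$ for all
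$f\in\Bcal$ and all $k$.
\end{lemma}

\begin{proof}
Let $w$ be clean and $\sigma\in\Acal(w)$. By Lemma \ref{l:count}(iii), each
$\tau_i$ coincides on $T_{w,\sigma}(G)$ with a single branch $T_{i,s}$, and
$\sigma s\in\Acal(wi)$. Hence
\[
 \osc\big(\Pcal f,T_{w,\sigma}(G)\big)\le\sum_{i}\Prob(\xi=i)
 \max_{\sigma'\in\Acal(wi)}\osc\big(f,T_{wi,\sigma'}(G)\big).
\]
For all other words we use the bound $2\|f\|_\infty$. Taking expectations
gives
\[
 V_k(\Pcal f)\le V_{k+1}(f)+2\varepsilon_k\|f\|_\infty .
\]
Thus the seminorm $[f]:=\sum_ke^{bk}V_k(f)$ satisfies
$[\Pcal f]\le e^{-b}[f]+C\|f\|_\infty$. Iterate this, using
$\|\Pcal f\|_\infty\le\|f\|_\infty$.
\end{proof}

We use Nussbaum's formula \cite{Nus}. Let $A$ be a bounded operator on a
complex Banach space, and let $\chi_k$ be the infimum of the numbers $\eta$
for which the image of the unit ball under $A^k$ can be covered by finitely
many sets of diameter at most $\eta$. Then the essential spectral radius of
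$A$ is $\lim_k\chi_k^{1/k}$. Every spectral value of larger modulus is an
isolated eigenvalue of finite algebraic multiplicity.

\begin{prop}[spectral gap]\label{p:gap}
There are a finite-rank projection $\Pi$ on $\Bcal$ commuting with $\Pcal$,
an integer $p\ge1$ and $\gamma\in(0,1)$ such that
\[
 \Pcal^p\Pi=\Pi,\qquad \|\Pcal^k(\Id-\Pi)\|_{\Bcal\to\Bcal}\le C\gamma^k .
\]
The range of $\Pi$ is spanned by the eigenfunctions of $\Pcal$ whose
eigenvalues have modulus one.
\end{prop}

\begin{proof}
For $w\in I^k$ and $x\in G$, let $\sigma(w,x)\in\Acal(w)$ be an itinerary
followed by the selected orbit of $x$ along $w$. Then
$\Pcal^kf(x)=\E f(T_{w_k,\sigma(w_k,x)}x)$, and so
\begin{equation}\label{eq:rank}
 \big|\Pcal^kf(x)-\E f(T_{w_k,\sigma(w_k,x)}o)\big|\le V_k(f)
 \le e^{-bk}\|f\|_\Bcal .
\end{equation}
For fixed $k$ there are only finitely many points $T_{w,\sigma}o$. Split the
unit ball of $\Bcal$ into finitely many parts, so that any two functions
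$f,g$ in one part differ by at most $e^{-bk}$ at each of these points. By
\eqref{eq:rank}, $\|\Pcal^k(f-g)\|_\infty\le3e^{-bk}$. Two applications of
Lemma \ref{l:df} give
\[
 \|\Pcal^{2k}(f-g)\|_\Bcal\le 2(1+C_1)e^{-bk}+3C_1e^{-bk}.
\]
The essential spectral radius is therefore at most $e^{-b/2}$.

By Lemma \ref{l:df} the powers of $\Pcal$ are bounded. Hence the spectrum
lies in the closed unit disc, and the finitely many eigenvalues of modulus
one are semisimple. Let $\Pi$ be their joint spectral projection. The
estimate for $\Pcal^k(\Id-\Pi)$ follows.

It remains to find $p$, for which we use a standard positivity argument.
Choose $k_j\to\infty$ such that $\lambda^{k_j}\to1$ for each of these
eigenvalues $\lambda$. Then $\Pi=\lim_j\Pcal^{k_j}$ is a positive operator.
The inverse of $\Pcal$ on the range of $\Pi$ is $\lim_j\Pcal^{k_j-1}$, which
is also positive. Let $E$ be the space of real functions in this range,
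ordered pointwise. For $f,g\in E$ we have $\max\{f,g\}\in\Bcal$, and
$\Pi\max\{f,g\}$ is the least upper bound of $f$ and $g$ in $E$. Thus $E$ is
a finite-dimensional Archimedean vector lattice. It is therefore isomorphic
to some $\R^r$ with the coordinatewise order \cite[Chapter II]{Sch}, and we
may arrange that the constant function $1$ corresponds to $(1,\dots,1)$. An
order automorphism of $\R^r$ that fixes this vector permutes the
coordinates. Hence some power $\Pcal^p$ is the identity on $E$, and so on
the range of $\Pi$.
\end{proof}

\subsection{Convergence}

\textbf{Proof of Theorem \ref{t:main}.}
By Proposition \ref{p:reg} it suffices to consider a regular $\theta$.

\emph{Parts (i) and (ii).} By Proposition \ref{p:gap} and \eqref{eq:lip},
\[
 |\mu\Pcal^{pk}f-\mu\Pi f|\le C\gamma^{pk}
 \qquad\text{whenever }\Lip f\le1,\ f(o)=0 .
\]
So $(\mu\Pcal^{pk})_k$ is a Cauchy sequence in $W_1$. Its limit $\pi^\mu$
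satisfies the asserted estimate, and $\pi^\mu f=\mu\Pi f$ for Lipschitz $f$.

Since $\Pcal$ need not be Feller, invariance of the limit requires an
argument. Consider the open sets
$Z_l:=\{x\mid\min_{i,q}|\varphi_{i,q}(x)|<e^{-al}\}\supset Z$. If $k\ge l$
and the last $l$ letters of $w_k$ form a clean word, then $X_k\notin Z_l$ by
Lemma \ref{l:count}(iii). Hence
\[
 \mu\Pcal^k(Z_l)\le\varepsilon_l\qquad\text{for all }k\ge l .
\]
Suppose that $\mu\Pcal^{k_j}\to\pi$ in distribution, with $k_j\to\infty$.
The portmanteau theorem gives $\pi(Z_l)\le\varepsilon_l$ for all $l$, so
$\pi(Z)=0$. For bounded continuous $f$, the function $\Pcal f$ is continuous
at every point outside $Z$. It follows that $\mu\Pcal^{k_j+1}\to\pi\Pcal$.

Repeating this step shows that $\mu\Pcal^{pk+j}\to\pi^\mu\Pcal^j$ for every
$j$, and in particular $\pi^\mu\Pcal^p=\pi^\mu$. Therefore
$\frac1p\sum_{j<p}\pi^\mu\Pcal^j$ belongs to $\inv\Pcal$. The averages in
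(ii) converge to it geometrically, as one sees by applying the estimate just
proved to $\mu,\mu\Pcal,\dots,\mu\Pcal^{p-1}$.

Every $\pi\in\inv\Pcal$ equals $\pi^\pi$. In particular $\pi(Z)=0$, so $\pi$
is invariant for every other selection as well. Also $\pi f=\pi\Pi f$ for
Lipschitz $f$, so $\inv\Pcal$ spans a space of dimension at most the rank of
$\Pi$. Distinct ergodic measures are mutually singular, hence linearly
independent, and so there are only finitely many.

\emph{Part (iii).} By (R1) and the Borel--Cantelli lemma, almost surely all
$w_k$ with $k\ge k_*$ are clean, for some finite $k_*$. By Lemma
\ref{l:count}(iii), each of the finitely many $\sigma^j\in\Acal(w_{k_*})$ has
a unique extension $\sigma^j_k\in\Acal(w_k)$ for every $k\ge k_*$. Every
solution of \eqref{eq:rfi} follows one of these extensions. Take
$Y_k^j:=T_{w_k,\sigma^j_k}o$.

\emph{Part (iv).} Let $u\in\Bcal$ satisfy $\Pcal u=\lambda u$ with
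$|\lambda|=1=\|u\|_\infty$. We must show that $\lambda=1$.

First, $u$ is continuous at the fixed point $z$ of each branch $T_{i,s}$.
Indeed, fix $l$. By (R2), all $x$ sufficiently near $z$ have the same
itinerary as $z$ along every word of length $l$. For these $x$,
\[
 |u(x)-u(z)|=|\Pcal^lu(x)-\Pcal^lu(z)|\le V_l(u),
\]
and $V_l(u)\to0$ as $l\to\infty$.

Let $\eta>0$. By the hypothesis in (iv), there is $K$ such that every orbit
$y_k=\tau_i^kx$ satisfies $d(y_k,y_{k+1})\le\eta$ for some $k\le K$. Both of
these points then lie within $\eta/(1-\Lambda(i))$ of the fixed point of the
branch used in that step. On the other hand, for the chain started at $x$ we
have $\E u(X_k)=\lambda^ku(x)$, and thus
\[
 \Prob(\xi=i)^k\,|u(y_k)-\lambda^ku(x)|^2
 \le\E|u(X_k)-\lambda^ku(x)|^2\le1-|u(x)|^2 .
\]
Choose $x$ with $|u(x)|\ge1/2$ so close to $1$ that
$|u(y_k)-\lambda^ku(x)|\le\eta$ for all $k\le K+1$. At the short step found
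above,
\[
 \tfrac12|\lambda-1|\le2\eta+|u(y_{k+1})-u(y_k)| .
\]
The right side tends to zero with $\eta$, because $u$ is continuous at the
finitely many fixed points. Hence $\lambda=1$. \hfill$\Box$

\subsection{Verification of transversality}

\textbf{Proof of Corollary \ref{c:thr}.}
Let $\Theta$ be a bounded box. The number $\psi_{i,q}(T_{w,\sigma}o)$ does
not depend on $\theta$, so the set in Assumption \ref{a:main}(c) lies in a
slab of width $O(r)$. Thus (c) holds for Lebesgue measure with $\alpha=1$.
Countably many boxes exhaust $\R^\nu$.

Let $\nu=1$, and suppose that the Borel set of nonregular parameters in
$\Theta$ has positive Hausdorff dimension. By Frostman's lemma
\cite[Theorem 8.8]{Mat}, it carries a probability measure $\mfr$ with
$\mfr(J)\le C|J|^\alpha$ for all intervals $J$ and some $\alpha>0$. This
measure also satisfies (c), which contradicts Proposition \ref{p:reg}.
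\hfill$\Box$

\medskip\noindent
\textbf{Proof of Corollary \ref{c:an}.}
Near each point of $\Omega$, the coefficients extend holomorphically to a
polydisc on which $\|A_{i,s}\|\le\rho<1$. The series
\[
 z_\omega=\sum_{k\ge1}A_{i_1,s_1}\cdots A_{i_{k-1},s_{k-1}}v_{i_k,s_k}
\]
converges there uniformly in $\theta$ and $\omega$. Hence the functions
$g_{\omega,i,q}(\theta):=\varphi^\theta_{i,q}(z_\omega(\theta))$ are real
analytic and depend continuously on $\omega$ in the topology of
$C^\infty(\Omega)$. They form a compact family, which does not contain the
zero function.

Let $\Theta\subset\Omega$ be a compact box. Every sufficiently large closed
ball $G$ about $o=0$ is mapped into itself by all branches with
$\theta\in\Theta$, and Assumption \ref{a:main}(a),(b) hold on it. Given
$(w,\sigma)$, choose $\omega$ so that it begins with the entries of
$(w,\sigma)$ in reverse order. Then
$z_\omega(\theta)\in T^\theta_{w,\sigma}(G)$, and so
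\[
 |g_{\omega,i,q}(\theta)-\varphi^\theta_{i,q}(T^\theta_{w,\sigma}o)|
 \le\kappa D\Lambda(w).
\]
Lemma \ref{l:sub} now gives (c) for Lebesgue measure. Take the union of the
exceptional null sets over countably many boxes and radii. \hfill$\Box$

\medskip\noindent
\textbf{Proof of Corollary \ref{c:det}.}
For $\mu=\delta_x$ all the measures $\mu\Pcal^k$ are point masses. So
$\pi^\mu=\delta_z$ for a periodic point $z$, and the orbit of $x$ converges
geometrically to that of $z$. Each periodic orbit carries its own ergodic
invariant measure, and Theorem \ref{t:main}(i) gives the remaining claims.
\hfill$\Box$

\section{Examples: Stochastic Optimization and Inconsistent Nonconvex Feasibility}
\label{s:ex}

In this section ``the conclusions hold'' refers to Theorem \ref{t:main},
with any Borel rule for breaking ties.

\subsection{Stochastic nonconvex splitting methods}

Let $G$ be a nonempty closed bounded convex subset of a separable Hilbert
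space. Let $g_1,\dots,g_J$ ($J\ge2$) be proper, convex and lower
semicontinuous, with domains in $G$. For $\theta\in\R^J$ consider the
\emph{min-convex} function $g^\theta:=\min_j(g_j+\theta_j)$, as in
\cite{DT}. Let each $f_i$ be convex with $L$-Lipschitz gradient, and assume
that
\[
 \ip{\nabla f_i(x)-\nabla f_i(y)}{x-y}\ge\ip{H_i(x-y)}{x-y},
\]
where the $H_i$ are bounded positive semidefinite operators with
$\sum_iH_i\succeq c_0\Id$ for some $c_0>0$. Least squares problems of full
column rank are an example. Stochastic forward-backward splitting reads
\begin{equation}\label{eq:fb}
 X_{k+1}\in\prox_{tg^\theta}\big(X_k-t\nabla f_{\xi_k}(X_k)\big).
\end{equation}

\begin{prop}[forward-backward splitting]\label{p:fb}
Let $0<t<2/L$.
\begin{enumerate}[(i)]
\item The conclusions hold for \eqref{eq:fb} for almost every
$\theta\in\R^J$.
\item On $G=[-R,R]^n$, replace $g^\theta$ by $\theta\|x\|_0+\iota_G(x)$,
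where $\|x\|_0$ counts the nonzero entries and $\iota_G$ is the convex
indicator of $G$. The conclusions hold for this stochastic hard thresholding
method for all $\theta>0$ outside a set of Hausdorff dimension zero.
\item In both cases, $p=1$ if $t<1/L$ and some $f_i$ is strongly convex.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $e_j(y):=\min_z\{g_j(z)+\|z-y\|^2/(2t)\}$, which is Lipschitz on
bounded sets. The set $\prox_{tg^\theta}(y)$ consists of the points
$\prox_{tg_j}(y)$ for which $j$ minimizes $e_j(y)+\theta_j$. As switching
functions take
\[
 e_j(y)-e_{j'}(y)+\theta_j-\theta_{j'},\qquad j<j',\qquad
 y=x-t\nabla f_i(x).
\]
To a sign vector assign the branch $\prox_{tg_j}\circ(\Id-t\nabla f_i)$,
where $j$ wins all its comparisons; if there is no such $j$, take any one.
This is a threshold family, and it contains every step of \eqref{eq:fb}.

All branches are nonexpansive. For Assumption \ref{a:main}(b) it therefore
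suffices to show that $\Lambda(w)<1$ for a word $w$ containing every index.
Apply the same branches along $w$ to two points $x\ne x'$, and divide all
differences by $\|x-x'\|$. Let $u_0$ be the initial unit difference, and let
$\eta$ be the total decrease of its squared norm. In a gradient step, let
$u$ be the current difference and $v$ the difference of the gradients.
Cocoercivity gives
\[
 \|v\|^2\le L\ip{u}{v},\qquad
 \|u-tv\|^2\le\|u\|^2-t(2-tL)\ip{u}{v}.
\]
The proximal steps are firmly nonexpansive. Hence every half step changes
the difference by $O(\sqrt\eta)$, and $\ip{H_iu}{u}=O(\eta)$ at a step that
uses $f_i$. It follows that $\|H_i^{1/2}u_0\|=O(\sqrt\eta)$ for all $i$, so
$c_0=O(\eta)$. The implied constants do not depend on the points or the
branches, which proves $\Lambda(w)<1$. Corollary \ref{c:thr} applies.

(ii) Let $\bar y_q$ be the projection of $y_q$ onto $[-R,R]$. The $q$th
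entry of the proximal point is $\bar y_q$ or $0$, according to the sign of
$y_q^2-(y_q-\bar y_q)^2-2t\theta$. This is a threshold family with $\nu=1$.
Its branches are gradient steps followed by projections onto convex sets, so
the contraction argument in (i) applies unchanged.

(iii) For this index $\Lambda(i)<1$. Write $g$ for the regularizer. A step
from $x$ to $x^+$ satisfies
\[
 (f_i+g)(x^+)+\tfrac12(t^{-1}-L)\|x^+-x\|^2\le(f_i+g)(x),
\]
and $f_i+g$ is bounded on $\tau_i(G)$. Theorem \ref{t:main}(iv) applies.
\end{proof}

\begin{rem}[Douglas--Rachford]
Suppose that all $f_i$ are strongly convex, and put $R_f:=2\prox_{tf}-\Id$.
Then each $R_{f_i}$ is a strict contraction. So are the branches
$\frac12(\Id+R_{f_i}R_{g_j})$ of the stochastic Douglas--Rachford mapping
$\frac12(\Id+R_{f_i}R_{g^\theta})$. They leave all large balls invariant,
and the switching functions are $e_j(x)-e_{j'}(x)+\theta_j-\theta_{j'}$. By
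Corollary \ref{c:thr}, the conclusions hold on these balls for every $t>0$
and almost every $\theta$.
\end{rem}

\subsection{Stochastic gradient descent for piecewise quadratic losses}

Let the gradient of $f_i$ be $H_{i,s}x+v_{i,s}$ on the cell where certain
affine functions $\varphi_{i,q}$ have the signs $s$, and let
$0\preceq H_{i,s}\preceq L\Id$. The function $f_i$ need be neither convex
nor differentiable. Fix a weight decay factor $\beta\in(0,1)$, and consider
\[
 X_{k+1}=\beta X_k-t\nabla f_{\xi_k}(X_k),
\]
using the formula for any admissible sign vector at a kink.

\begin{prop}[almost every step size]
If $\varphi_{i,q}(0)\ne0$ for all $i,q$, then the conclusions hold on all
sufficiently large balls for almost every $t\in(0,(1+\beta)/L)$.
\end{prop}

\begin{proof}
We have $\|\beta\Id-tH_{i,s}\|<1$ for
$t\in\Omega:=(-(1-\beta)/L,(1+\beta)/L)$, so this is an analytic family. At
$t=0$ every $z_\omega$ is zero, which proves nondegeneracy. Apply Corollary
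\ref{c:an}.
\end{proof}

This covers the hinge loss and least absolute deviations with nonzero
observations. It also covers the training of the hidden weights
$x=(x_1,\dots,x_J)$ of a ReLU network,
\[
 f_i(x)=\tfrac12\Big(\sum_{j=1}^J u_j\max\{0,\ip{x_j}{a_i}-c_j\}-y_i\Big)^2,
\]
for any finite data set, any width, any fixed output weights $u_j$ and any
fixed nonzero biases $c_j$.

\subsection{Expansive mappings in finite precision}

One aim of \cite{HLS20} is a convergence theory that allows computational
errors which do not vanish. Let $G=[-R,R]^n$, and let $\rd$ round each
coordinate to a nearest point of a finite grid $\Gamma\subset[-R,R]$.

\begin{prop}[rounded evaluations]
Let $F_i:G\to\R^n$ be Lipschitz, with arbitrary constants, and let
$\lambda\in(0,1]$. The conclusions hold for
\[
 X_{k+1}\in(1-\lambda)X_k+\lambda\rd\big(F_{\xi_k}X_k+\theta(1,\dots,1)\big)
\]
for all offsets $\theta\in\R$ outside a set of Hausdorff dimension zero.
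\end{prop}

\begin{proof}
The branches $x\mapsto(1-\lambda)x+\lambda y$, $y\in\Gamma^n$, are
contractions of $G$. The switching functions are $(F_ix)_j+\theta-\zeta$,
where $\zeta$ runs through the midpoints of adjacent grid points. Apply
Corollary \ref{c:thr}.
\end{proof}

The choice $F_i=-\nabla f_i$ and $\Gamma=\{-R,R\}$ gives sign gradient
descent with weight decay, for arbitrary smooth nonconvex $f_i$.

\subsection{Inconsistent phase retrieval}

We return to \eqref{eq:pr}, with $m>n\ge2$. The projector onto the $j$th
constraint has the branches
\[
 P_{j,\epsilon}\,x=x-\frac{\ip{a_j}{x}-\epsilon b_j}{\|a_j\|^2}\,a_j,
 \qquad\epsilon=\pm1,
\]
where $\epsilon$ is the sign of $\ip{a_j}{x}$. One step of the RFI projects
once onto every constraint, in an order drawn from a fixed distribution on
the permutations. A point mass gives cyclic projections, and the uniform
distribution gives random reshuffling.

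\begin{prop}[almost all data]
For Lebesgue almost all data
$\theta=(a_1,\dots,a_m,b)\in\R^{mn}\times(0,\infty)^m$, the conclusions hold
on all sufficiently large balls. In particular, from any initial point,
cyclic projections converge geometrically to one of finitely many periodic
orbits.
\end{prop}

\begin{proof}
Let $\Omega$ be the set of data for which the $a_j$ are nonzero and span
$\R^n$. It is open, connected and of full measure, since the excluded sets
are algebraic of codimension at least two. The linear part of a sweep is a
product of the orthogonal projectors onto all the $a_j^\perp$. A vector
whose norm it preserves is orthogonal to every $a_j$, so this product has
norm less than one.

For the order $(j_1,\dots,j_m)$, take the switching functions
\[
 x\mapsto\ip{a_{j_r}}{P_{j_{r-1},\epsilon_{r-1}}\cdots P_{j_1,\epsilon_1}x},
 \qquad 1\le r\le m,\quad\epsilon_1,\dots,\epsilon_{r-1}=\pm1 .
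\]
Their signs determine the branch recursively, so we have an analytic family.

Each function in Definition \ref{d:an} has the form $\ip{a_j}{y(\theta)}$,
where $y(\theta)$ is the output of some $P_{l,\epsilon}$. For $r=1$ this is
the last projection of the preceding sweep. The indices $j,l$ and the sign
$\epsilon$ do not depend on $\theta$, and
$\ip{a_l}{y(\theta)}=\epsilon b_l$. Since $m>n$, there is a point of
$\Omega$ at which $a_j=a_l$. There the function equals $\epsilon b_l\ne0$.
The family is thus nondegenerate, and Corollaries \ref{c:an} and \ref{c:det}
apply.
\end{proof}

\begin{rem}[scope]
The proof gives no effective bound on the rate, the period or the number of
ergodic measures. It does not decide whether a given parameter is regular,
nor how close the limit is to a global minimizer. Example \eqref{eq:bad}
shows that the exceptional set and the period cannot be removed in general.
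For \eqref{eq:pr}, we have not verified transversality when single
constraints are sampled with replacement. Complex phase retrieval with exact
projections, which is the model in \cite{HLS20}, has non-Lipschitz
singularities and is not covered.
\end{rem}

\appendix
\section{Appendix}

\begin{lemma}[submultiplicative large deviations]\label{l:ld}
Let $g$ be a finite nonnegative function on words with
$g(ww')\le g(w)g(w')$. If $\E\log g(w_l)<bl$ for some $l\ge1$ and $b\in\R$,
then $\Prob(g(w_k)>e^{bk})\le Ce^{-ck}$.
\end{lemma}

\begin{proof}
The variable $g(w_l)$ takes finitely many values, so
$\rho:=\E(g(w_l)e^{-bl})^\beta<1$ for small $\beta>0$. Splitting $w_k$ into
independent blocks of length $l$ and a remainder gives
$\E(g(w_k)e^{-bk})^\beta\le C\rho^{\lfloor k/l\rfloor}$. Apply Markov's
inequality.
\end{proof}

The next lemma is a form of the higher-order transversality used for
self-similar measures; compare \cite{Hoc}.

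\begin{lemma}[uniform sublevel estimate]\label{l:sub}
Let $\Omega\subset\R^\nu$ be open and connected. Let $\mathcal F$ be a family
of real analytic functions that is compact in $C^\infty(\Omega)$ and does
not contain the zero function. For every compact $\Theta\subset\Omega$ there
are $C,\alpha>0$ such that $\{\theta\in\Theta\mid|g(\theta)|\le r\}$ has
Lebesgue measure at most $Cr^\alpha$ for all $g\in\mathcal F$ and $r>0$.
\end{lemma}

\begin{proof}
Let $g_0\in\mathcal F$ and $\theta_0\in\Theta$. By analyticity,
$\partial_e^kg_0(\theta_0)\ne0$ for some direction $e$ and some $k\ge0$.
Hence $|\partial_e^kg|\ge c$ on a ball about $\theta_0$, for all $g$ near
$g_0$. If $k=0$, the sublevel set misses this ball when $r<c$. If $k\ge1$,
we use the one-dimensional estimate from \cite{CCW}: on an interval where
$|f^{(k)}|\ge c$, the set $\{|f|\le r\}$ has measure at most
$C_k(r/c)^{1/k}$. Fubini's theorem then bounds the measure of the sublevel
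set in the ball by $Cr^{1/k}$. Finitely many such neighborhoods cover
$\mathcal F\times\Theta$. This proves the claim for small $r$, and enlarging
$C$ gives it for all $r$.
\end{proof}

\end{document}
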